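\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pG}{\mathbf{G}}
\newcommand{\pK}{\mathbf{K}}
\newcommand{\SAFE}{\mathsf{SAFE}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sep}{\textsc{Sep}}
\newcommand{\Anchor}{\textsc{Anchor}}
\newcommand{\Next}{\textsc{Next}}
\newcommand{\Prev}{\textsc{Prev}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Dichotomy for Parameterized Safety\\ of Token-Passing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Parameterized Safety of Token-Passing Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study parameterized safety checking for token-passing systems in which the token may carry a value and processes may choose directions. Aminof, Jacobs, Khalimov and Rubin (2014) proved that, without these two abilities, the problem is decidable on every family of topologies. With them, it is known to be undecidable on some families, such as rings, and decidable on others, such as cliques and trees of bounded depth.

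We determine the border for all families of strongly connected topologies that exclude a minor. These include every planar family, every family of bounded tree-width, and every family generated by a hyperedge-replacement grammar. On such a family, safety is decidable if and only if the simple undirected paths of its members have bounded length. The family need not be computable or closed under any operation, and a two-bit token suffices for undecidability. The same criterion holds for families defined by a finite non-empty set of forbidden subgraphs, so safety is undecidable on triangle-free networks. Finally, we show that the criterion does not extend to all sparse families: we construct a family of bounded expansion that contains all trees and has computable cutoffs.
\end{abstract}

\section{Introduction}

A distributed protocol is written once and then run on many networks. The parameterized model checking problem (PMCP) asks whether it is correct on every network of a given family, called a \emph{parameterized topology}. Decidability depends on what the processes can tell each other and on the shape of the networks. For token-passing systems (TPSs), the first of these factors has been studied in detail. This paper is about the second.

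\head{Previous Results.}
Suzuki~\cite{Suzuki} showed that safety is undecidable on uni-directional rings if the token carries a value. For a valueless token, Emerson and Namjoshi~\cite{EN} found cutoffs on rings, and Clarke et al.~\cite{CTTV} obtained a reduction to small networks for general topologies. Aminof, Jacobs, Khalimov and Rubin~\cite{AJKR} unified these results. If the token has no value and the processes are unaware of directions, then prenex indexed $\mathsf{CTL}^*\backslash\mathsf{X}$ has a cutoff on \emph{every} parameterized topology, once the number of index quantifiers and the nesting of path quantifiers are fixed. They also proved that choosing directions makes the problem undecidable on bi-directional rings and on some specially designed topologies.

So the topology matters as soon as passing the token conveys information. Here the literature treats particular families. Safety is undecidable on rings, chains and trees~\cite{Suzuki,AJKR,BISV,DMS}. It is decidable on cliques~\cite{GS} and on trees of bounded depth~\cite{DMS}.

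\head{Questions.}
One might expect long paths to cause undecidability, since the tape of a Turing machine can be laid along a path. But cliques contain long paths too. The difficulty is that an additional edge only adds behaviors, and no process can test that an edge is absent. A chord of the path lets the token jump between distant tape cells, and the simulation may then report a halting computation that does not exist. A reduction has to be correct on \emph{every} member of the family. Hence undecidability on chains does not carry over to larger families, such as the planar networks.

\medskip\noindent
\emph{Question 1.} Which planar families, families of bounded tree-width, or families given by network grammars have a decidable safety problem?

\medskip\noindent
\emph{Question 2.} With a single direction, safety on all graphs is decidable, because it is equivalent to safety on cliques. Does decidability survive a local restriction, such as forbidding triangles?

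\medskip\noindent
\emph{Question 3.} Do long paths imply undecidability on every sparse family?

\head{Our contributions.}
We answer the three questions for strongly connected topologies; see Table~\ref{tab:summary}. A family has \emph{bounded paths} if there is a bound on the length of simple paths in its members, where orientations are ignored. This is the same as bounded tree-depth~\cite{NO}. Such families are decidable by standard methods (Theorem~\ref{thm:bounded}).

\medskip\noindent
\emph{Answer to Question 1.} Our main result (Theorem~\ref{thm:minor}) states that a family that excludes some minor has a decidable safety problem if and only if it has bounded paths. Nothing else is assumed about the family. The undecidability holds for a token with four values and processes that ignore directions and never block. For hyperedge-replacement grammars, one can decide from the grammar which case applies (Corollary~\ref{cor:grammar}).

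\medskip\noindent
\emph{Answer to Question 2.} It does not, unless the restriction bounds the paths. The same dichotomy holds for every family defined by a finite non-empty set of forbidden subgraphs and subdivisions (Theorem~\ref{thm:forbidden}). This includes dense families, such as the graphs without a clique of a given size.

\medskip\noindent
\emph{Answer to Question 3.} No. We construct a family $\pK$ of bounded expansion that contains all trees and has computable cutoffs (Theorem~\ref{thm:sparse}). So the hypothesis of the main result cannot be weakened to sparsity. Along the chain
\[
\text{trees}\ \subseteq\ \pK\ \subseteq\ \text{triangle-free graphs}\ \subseteq\ \text{all graphs},
\]
safety is in turn undecidable, decidable, undecidable and decidable.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Parameterized topology & Safety & Reference\\
\hline
rings, chains, trees & undecidable & \cite{Suzuki,BISV,DMS}\\
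cliques, trees of bounded depth & decidable & \cite{GS,DMS}\\
\hline
any family excluding a minor & decidable iff bounded paths & Thm.~\ref{thm:minor}\\
finitely many forbidden subgraphs & decidable iff bounded paths & Thm.~\ref{thm:forbidden}\\
the sparse family $\pK$ & decidable, unbounded paths & Thm.~\ref{thm:sparse}
\end{tabular}
\medskip
\caption{Safety of TPSs whose token carries a value.}
\label{tab:summary}
\end{table}

\medskip\noindent
\emph{Technical contributions relative to previous work.}
Earlier undecidability proofs either use a topology that has no chords, or a model that can detect them (see Section~\ref{sec:related}). We let the token \emph{prove} that a chord is absent, by exhibiting a subgraph that the chord would complete to a forbidden one. An arbitrary family need not have a finite list of forbidden subgraphs. We therefore pass to its closure under minors, which has a finite list of forbidden minors by the Robertson--Seymour theorem, and let tape cells be connected sets of processes.

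For Theorem~\ref{thm:sparse} we show that every faulty run on a very sparse network can be rewired into a faulty run on a slightly less sparse network of computable size. The proof combines a shortening argument in the spirit of Rackoff~\cite{Rackoff} with the predimension calculus of Hrushovski~\cite{Hrushovski}.

\section{Definitions and Existing Results}

\subsection{System Model}

We use the direction-aware model of~\cite{AJKR}, with a value on the token. Fix finite non-empty sets of \emph{sending directions} and \emph{receiving directions}.

\head{Topology $G$.}
A \emph{topology} is a finite directed graph with at least two vertices, no self-loops, and an \emph{initial vertex}. Each edge carries a sending and a receiving direction. Throughout the paper, topologies are \emph{strongly connected}. The word \emph{graph} by itself means a finite simple undirected graph, and paths in graphs are simple. The \emph{underlying graph} $U(G)$ is obtained from $G$ by forgetting orientations and labels.

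\head{Process Template $P$.}
A \emph{template} has a finite set of states $Q=Q_t\uplus Q_n$ (with and without the token), initial states $\iota_t\in Q_t$ and $\iota_n\in Q_n$, a set of \emph{bad} states, and a finite set of \emph{values}. Its transitions are of three kinds:
\begin{itemize}
\item \emph{internal} transitions, which stay within $Q_t$ or within $Q_n$;
\item \emph{send} transitions from $Q_t$ to $Q_n$, labeled by a sending direction and a value;
\item \emph{receive} transitions from $Q_n$ to $Q_t$, labeled by a receiving direction and a value.
\end{itemize}

\head{Token-Passing System $P^G$.}
A global state assigns a state of $P$ to each vertex of $G$. Initially, the initial vertex is in $\iota_t$ and the others are in $\iota_n$. In a step, either one process takes an internal transition, or the token moves along an edge $(u,v)$. In the latter case $u$ takes a send transition and $v$ a receive transition, with the directions of that edge and with the same value. We call $P$ \emph{unsafe} on $G$ if some reachable global state has a process in a bad state, and \emph{safe} otherwise.

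\subsection{Parameterized Safety and Cutoffs}

A \emph{parameterized topology} $\pG$ is any set of topologies. The problem $\SAFE_\pG$ is to decide, given $P$, whether $P$ is safe on all $G\in\pG$. A \emph{cutoff for $P$} is a number $c$ such that $P$ is safe on all of $\pG$ if it is safe on the members with at most $c$ vertices. Graph properties of $\pG$ refer to the graphs $U(G)$. In particular, $\pG$ has \emph{bounded paths} if, for some $d$, no $U(G)$ with $G\in\pG$ contains a path on more than $d$ vertices.

Our decidability results hold for all templates. Our undecidability results hold for \emph{plain} templates, defined by the following conditions:
\begin{itemize}
\item there are four values and no internal transitions;
\item each state in $Q_n$ can receive every value from every direction;
\item each state in $Q_t$ has a send transition;
\item a transition that exists for one direction exists for all directions.
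\end{itemize}
Plain systems never deadlock, and they satisfy the requirement of~\cite{EN,AJKR} that sending and receiving alternate forever. For them, $\SAFE_\pG$ is the PMCP for the $1$-indexed formula $\forall i.\ \mathsf{G}\,\neg\mathit{bad}_i$.

\subsection{Facts About Graphs}

Two disjoint vertex sets \emph{touch} if an edge joins them. Connected sets are non-empty. A \emph{model} of a graph $F$ in a graph $U$ is a family $(D_c)_{c\in V(F)}$ of disjoint connected subsets of $U$ such that $D_c$ touches $D_{c'}$ for each edge $cc'$ of $F$. If there is one, $F$ is a \emph{minor} of $U$. A family \emph{excludes a minor} if some graph is a minor of none of its members.

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has an infinite non-decreasing subsequence. We use the following published results.

\begin{description}
\item[F1] (Robertson and Seymour~\cite{RS}.) For each minor-closed class $\cM$ of graphs there is an $h$ such that every graph outside $\cM$ has a minor outside $\cM$ with at most $h$ vertices.
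\item[F2] (Galvin, Rival and Sands~\cite{GRS}; see also~\cite{ALR}.) For all $t,n$ there is an $N$ such that every graph with a path on $N$ vertices has a subgraph $K_{t,t}$ or an induced path on $n$ vertices.
\item[F3] (Ding~\cite{Ding}.) Fix $d$ and a finite set of labels. The vertex-labeled graphs with no path on more than $d$ vertices are a wqo under label-preserving induced embeddings.
\item[F4] (Erd\H{o}s~\cite{Erdos}.) There are graphs whose girth and chromatic number are both arbitrarily large.
\item[F5] (Gy\'arf\'as~\cite{Gyarfas}.) For all $t,n$, the graphs with no clique on $t$ vertices and no induced path on $n$ vertices have bounded chromatic number.
\end{description}

\head{Existing Results.}
The next theorem is essentially known; compare~\cite{Meyer,DSZ,KS}. We include the argument because we assume nothing about the computability of $\pG$.

\begin{theorem}\label{thm:bounded}
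If $\pG$ has bounded paths, then $\SAFE_\pG$ is decidable.
\end{theorem}

\begin{proof}
Let $d$ be the bound. A \emph{configuration} is a direction-labeled digraph with a state at each vertex, whose underlying graph has no path on more than $d$ vertices. It need not be connected. Write $X\sqsubseteq Y$ if some injection preserves states and maps edges to edges with the same directions. This is a wqo: replace each edge $(u,v)$ by a path $u,a,b,v$, label $a$ and $b$ with the two directions, and apply F3.

If $X\sqsubseteq Y$, then every step of $X$ can be taken in $Y$. Moreover, if $Y$ has a step to a configuration above $X$, then so does the restriction of $Y$ to the image of $X$ and the at most two moving processes. Hence backward search~\cite{ACJT} computes a finite set $\mathcal B$ such that a bad state is reachable from $Y$ iff $Y$ is above a member of $\mathcal B$.

It remains to decide whether a member of $\mathcal B$ is below the initial configuration of some $G\in\pG$. Regard $\iota_t,\iota_n$ as fixed symbols. The configurations over these two symbols that are below no such initial configuration form an upward-closed set that does not depend on $P$. It has finitely many minimal elements, which can be built into the algorithm. \qed
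\end{proof}

\section{Method for Proving Undecidability}\label{sec:method}

We first show that a TPS can run programs on its underlying graph. We then isolate two properties that let such a program build a reliable tape.

\head{Pointer programs.}
A \emph{pointer program} runs on a connected graph $U$. It has a finite nondeterministic control and finitely many \emph{pointers}, each pointing to a vertex. Every vertex holds a label from a finite set, initially blank. The program can
\begin{itemize}
\item point a pointer to a nondeterministically chosen vertex;
\item test whether two pointers are equal;
\item read or overwrite the label at a pointer;
\item \emph{assert} that two pointers are adjacent, which aborts the execution if they are not.
\end{itemize}
It cannot test for non-adjacency. Our programs set each pointer before using it. A program \emph{accepts} $U$ if some execution reaches its accepting control state.

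\begin{lemma}\label{lem:compile}
From a pointer program $\Pi$ one can compute a plain template $P$ such that, for every topology $G$, the template $P$ is unsafe on $G$ iff $\Pi$ accepts $U(G)$.
\end{lemma}

\begin{proof}
We first turn $\Pi$ into a \emph{walker}. This is a finite nondeterministic automaton that, in each step, reads and rewrites the contents of its current vertex, changes its control state, and moves along an outgoing edge of $G$. A vertex stores its label and the set of pointers that point to it. All pointers start on the initial vertex.

To access a pointer, the walker moves until it meets it. This is always possible by strong connectivity. To choose a vertex, it picks the pointer up and drops it at a later vertex. To assert that $p$ and $q$ are adjacent, it goes to one of the two, moves along one edge, and checks that it has reached the other. If the execution aborts or ends, the walker moves forever in a sink state. Thus the walker can reach the accepting state iff $\Pi$ accepts $U(G)$.

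It remains to carry the control state along an edge using the values $\mathsf{call}$, $\mathsf{ack}$, $0$ and $1$. Encode control states as bit strings of a fixed positive length. Between moves, all processes are \emph{idle} except the one that hosts the walker.
\begin{enumerate}
\item The host performs the walker's local update, becomes the \emph{sender}, and sends $\mathsf{call}$.
\item The process that gets $\mathsf{call}$ becomes the \emph{receiver} and sends $\mathsf{ack}$.
\item All processes except the sender forward $\mathsf{ack}$ unchanged. The sender answers it with the next bit of the control state, and becomes idle after sending the last bit.
\item All processes except the receiver forward bits unchanged. The receiver records a bit and answers with $\mathsf{ack}$. After the last bit it becomes the host instead.
\end{enumerate}
Since $\mathsf{call}$ is never forwarded, the walker moves along exactly one edge. Each of the other messages has a unique addressee, which it can reach by strong connectivity. The initial vertex starts as the sender of the initial control state. A process is bad if it has just received the accepting control state. Receive transitions that cannot occur are filled in arbitrarily. \qed
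\end{proof}

\head{Chains.}
A \emph{chain} in a graph $U$ is a sequence $X_1,\dots,X_n$ of disjoint connected sets, called \emph{cells}, such that $X_i$ touches $X_j$ iff $|i-j|=1$. Let labels have three fields, each of which may be blank: a \emph{color} in $\{0,1,2\}$, a \emph{tape symbol}, and a \emph{scratch mark}. The labeling \emph{represents} the chain if
\begin{itemize}
\item the vertices of $X_i$ have color $i \bmod 3$, and all other vertices are uncolored;
\item exactly one vertex $x_i$ of each $X_i$, its \emph{anchor}, has a tape symbol.
\end{itemize}
Nothing is required of the scratch marks.

When a chain is represented, a program can navigate it without error. The routine $\Anchor(v)$ walks from a colored vertex $v$ through vertices of the same color and stops at an anchor. Distinct cells of one color do not touch, so the result is the anchor of the cell of $v$. The routine $\Next(x_i)$ walks within the color of $x_i$, crosses an edge to a vertex of the next color, and calls $\Anchor$. It can return only $x_{i+1}$, and it can do so whenever $i<n$. The routine $\Prev$ is symmetric.

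\head{Separation tests.}
A \emph{separation test} is a routine $\Sep(x_i,y)$. It is called when a chain $X_1,\dots,X_m$ is represented, with an anchor $x_i$ and an uncolored vertex $y$. It changes only auxiliary pointers and scratch marks. We consider two properties of such a test, relative to a class $\cC$ of connected graphs.

\medskip\noindent
\textsc{soundness}. On every graph in $\cC$, if $\Sep(x_i,y)$ returns, then $y$ has no neighbor in $X_i$.

\medskip\noindent
\textsc{completeness}. For every $n$ there are a graph in $\cC$ and a chain $Y_1,\dots,Y_n$ in it such that $\Sep(x_i,y)$ can return whenever $m\le n$, $X_l\subseteq Y_l$ for all $l\le m$, and $y\in Y_j$ with $j\ge i+2$.

\medskip\noindent
We also allow tests \emph{for singletons}. For these, all chains in both properties have one-vertex cells.

\begin{theorem}[\textsc{soundness} \& \textsc{completeness} $\Rightarrow$ undecidability]\label{thm:method}
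If the class $\{U(G):G\in\pG\}$ has a sound and complete separation test, then $\SAFE_\pG$ is undecidable, even for plain templates.
\end{theorem}

\begin{proof}
Let $\mathsf M$ be a Turing machine with a one-way infinite tape. We construct a program that first builds a chain and then uses it as a tape.

The program starts with a chain consisting of one chosen vertex. It keeps pointers to the first and the last anchor. It then performs any number of \emph{extension steps}. If the current chain is $X_1,\dots,X_m$, such a step does the following.
\begin{enumerate}
\item Choose an uncolored vertex $y$ and a colored neighbor $z$ of $y$, and check that $\Anchor(z)=x_m$.
\item Choose $j\in\{m,m+1\}$. With a test for singletons, $j$ must be $m+1$.
\item Call $\Sep(x_i,y)$ for $i=1,\dots,j-2$. For $j\ge 3$, this loop starts at $x_1$, advances by $\Next$, and ends on reaching $x_{j-1}$, which is $x_m$ or $\Prev(x_m)$.
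\item Give $y$ the color $j\bmod 3$. If $j=m+1$, make $y$ the new last anchor, holding the empty tape symbol.
\end{enumerate}
Finally, the program simulates $\mathsf M$ on the empty input, using the anchors as tape squares and moving the head by $\Next$ and $\Prev$. It accepts if $\mathsf M$ halts.

Consider any execution on a graph $U(G)$ with $G\in\pG$. We claim that a chain is represented after each extension step. By induction, navigation during the step is correct, so the loop meets every anchor $x_1,\dots,x_{j-2}$. By \textsc{soundness}, $y$ has no neighbor in $X_1\cup\dots\cup X_{j-2}$. It does have a neighbor in $X_m$. Hence adding $y$ to $X_m$, or appending the cell $\{y\}$, yields a chain. The simulation of $\mathsf M$ is therefore faithful, and the program accepts only if $\mathsf M$ halts.

Conversely, suppose $\mathsf M$ halts using $n$ squares. Take the graph and the chain $Y_1,\dots,Y_n$ given by \textsc{completeness}. Order each $Y_j$ so that its first vertex has a neighbor in $Y_{j-1}$ (if $j>1$), and each later vertex has an earlier neighbor in $Y_j$. The program can add the vertices of $Y_1,\dots,Y_n$ in this order, and all calls of $\Sep$ can return. It then accepts.

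By Lemma~\ref{lem:compile}, we have reduced non-halting to $\SAFE_\pG$. \qed
\end{proof}

\section{The Dichotomy for Topologies that Exclude a Minor}\label{sec:minor}

We now answer Question 1.

\begin{theorem}\label{thm:minor}
Let $\pG$ be any parameterized topology that excludes a minor. Then $\SAFE_\pG$ is decidable if and only if $\pG$ has bounded paths. Otherwise it is undecidable even for plain templates.
\end{theorem}

\paragraph{Proof Idea.}
To show that $y$ has no neighbor in $X_i$, the program exhibits a model of a forbidden minor that lacks only an edge between $X_i$ and $y$. To find chains on which this always works, we add edges to a long path until no further edge can be added within the minor closure of $\pG$. Then every missing edge would complete a forbidden minor.

\begin{proof}
By Theorems~\ref{thm:bounded} and~\ref{thm:method}, it suffices to give a sound and complete separation test when $\pG$ does not have bounded paths. Let $\cM$ be the class of all minors of the graphs $U(G)$ with $G\in\pG$. It is minor-closed, it contains all paths, and it omits some clique $K_t$. Let $h$ be given by F1. An \emph{obstacle} is a pair $(F,ab)$, where $F\notin\cM$ is a graph with at most $h+1$ vertices and $ab$ is an edge of $F$. Up to isomorphism there are finitely many obstacles.

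\medskip\noindent
\emph{The test $\Sep(x_i,y)$.}
\begin{enumerate}
\item Erase the scratch marks of any number of vertices, and choose an obstacle $(F,ab)$.
\item For each vertex $c$ of $F$ in turn, perform a walk, which may repeat vertices. The walk for $a$ starts at $x_i$, the walk for $b$ starts at $y$, and the others start anywhere. The walk for $c$ obeys three rules.
\begin{enumerate}
\item Each visited vertex must be unmarked or have the mark $c$, and it gets the mark $c$.
\item If $c\ne a$, each visited colored vertex $v$ must satisfy $\Anchor(v)\ne x_i$.
\item For each neighbor $c'$ of $c$ in $F$, a pointer $p_{cc'}$ is left on some visited vertex.
\end{enumerate}
\item For each edge $cc'\neq ab$ of $F$, assert that $p_{cc'}$ and $p_{c'c}$ are adjacent.
\end{enumerate}

\noindent
\emph{Soundness.}
Suppose the test returns on $U\in\cM$. Let $D_c$ be the set of vertices visited by the walk for $c$, and add $X_i$ to $D_a$. Each $D_c$ is connected. No mark is erased or changed during step~2, so by rule~(a) different walks visit disjoint sets. This holds whatever marks earlier calls have left behind. By rule~(b), only the walk for $a$ can enter $X_i$. Hence the sets $D_c$ are disjoint. By step~3, $D_c$ touches $D_{c'}$ for every edge $cc'\ne ab$. If $y$ had a neighbor in $X_i$, then $D_a$ would touch $D_b$, and $F$ would be a minor of $U$. This is impossible, since $F\notin\cM$.

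\medskip\noindent
\emph{Completeness.}
Fix $n$ and let $N$ be given by F2 for $t$ and $n$. Start with the path on $N$ vertices and add edges as long as the graph stays in $\cM$. Call the result $H$. As $K_t$ is a minor of $K_{t,t}$, the graph $H$ has no subgraph $K_{t,t}$. So it has an induced path $u_1,\dots,u_n$.

Since $H\in\cM$, there is a model $(C_u)_{u\in V(H)}$ of $H$ in some $U=U(G)$ with $G\in\pG$. Put $Y_l=C_{u_l}$. For $j\ge i+2$, we have $H+u_iu_j\notin\cM$ by maximality, so $Y_i$ and $Y_j$ do not touch. Thus $Y_1,\dots,Y_n$ is a chain.

Fix $j\ge i+2$. By F1, the graph $H+u_iu_j$ contains a model of some $O\notin\cM$ with at most $h$ vertices. This is not a model in $H$. So either $u_i$ and $u_j$ lie in different sets of the model, or they lie in one set that has two components in $H$. In the second case, split that set into these components. We obtain at most $h+1$ disjoint sets $E_c$, each connected in $H$, with $u_i\in E_a$ and $u_j\in E_b$ for some $a\ne b$.

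Let $F$ be the graph in which $c$ and $c'$ are adjacent iff $E_c$ and $E_{c'}$ touch in $H+u_iu_j$. Then $O$ is a minor of $F$, so $(F,ab)$ is an obstacle. The sets
\[
D_c=\bigcup_{u\in E_c}C_u
\]
are disjoint and connected in $U$, and $D_c$ touches $D_{c'}$ for each edge $cc'\ne ab$. Moreover, $Y_i\subseteq D_a$ and $Y_j\subseteq D_b$.

Now let $X_i\subseteq Y_i$ and $y\in Y_j$. The test can erase all marks, choose $(F,ab)$, and let the walk for $c$ visit exactly $D_c$. Rule~(b) is obeyed because $X_i\subseteq D_a$. With suitably placed pointers, the test returns. \qed
\end{proof}

\begin{corollary}\label{cor:grammar}
Let $\pG$ be a parameterized topology generated by a hyperedge-replacement grammar. Then $\SAFE_\pG$ is decidable iff $\pG$ has bounded paths, and one can decide from the grammar whether this is so.
\end{corollary}

\begin{proof}
Such a family has bounded tree-width~\cite{CE}, so it excludes a minor. Given the grammar and a monadic second-order formula $\varphi(X)$ with quantification over edge sets, the sizes of the sets $X$ that satisfy $\varphi$ in the generated graphs form an effectively semilinear set~\cite[Ch.~7]{CE}. Apply this to the formula ``$X$ is the vertex set of a path in the underlying graph'', and test for finiteness. \qed
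\end{proof}

\begin{remark}
Bounding the diameter or the \emph{directed} simple paths does not help. Consider the topologies with a hub $z$ and edges $z\to a_i\to b_i\to z$ and $a_{i+1}\to b_i$. They are planar, their underlying graphs have diameter at most two, and their directed simple paths have at most five vertices. By Theorem~\ref{thm:minor}, safety is undecidable on every infinite family of them.
\end{remark}

\section{The Dichotomy for Finitely Many Forbidden Subgraphs}\label{sec:forbidden}

We turn to Question 2. The families in this section may be dense, and they may contain every graph as a minor.

\begin{theorem}\label{thm:forbidden}
Let $\cF$ and $\cS$ be finite sets of graphs, not both empty. Let $\cC$ be the class of connected graphs with at least two vertices that contain, as a subgraph, no member of $\cF$ and no subdivision of a member of $\cS$. Suppose $\{U(G):G\in\pG\}=\cC$. Then $\SAFE_\pG$ is decidable if and only if $\pG$ has bounded paths. Otherwise it is undecidable even for plain templates.
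\end{theorem}

Here $\pG$ has bounded paths iff some member of $\cF\cup\cS$ is a disjoint union of paths. So safety is undecidable on the triangle-free graphs, on the graphs of girth at least $g$ for each $g\ge4$, and on the graphs of degree at most $\Delta$ for each $\Delta\ge2$.

\begin{proof}
Assume that $\pG$ does not have bounded paths. Then $\cC$ contains all paths with at least two vertices. We give a sound and complete separation test for singletons.

A \emph{rigid obstacle} is a pair $(F,ab)$ with $F\in\cF$ and $ab$ an edge of $F$. A \emph{flexible obstacle} is a pair $(F,ab)$, where $F$ arises from a member of $\cS$ by subdividing one edge at most twice, and $ab$ is an edge of $F$.

\medskip\noindent
\emph{The test $\Sep(x_i,y)$.}
Choose an obstacle $(F,ab)$, and put pointers $w_c$ for $c\in V(F)$ on distinct vertices, with $w_a=x_i$ and $w_b=y$. If the obstacle is rigid, assert that $w_c$ and $w_{c'}$ are adjacent for each edge $cc'\ne ab$. If it is flexible, erase any number of scratch marks, and then walk from $w_c$ to $w_{c'}$ for each edge $cc'\ne ab$. The inner vertices of this walk must avoid all the pointers $w$. They must be unmarked or have the mark $cc'$, and they get this mark.

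\medskip\noindent
\emph{Soundness.}
Different walks have disjoint sets of inner vertices. So if the test returns and $x_iy$ is an edge, then the graph contains a member of $\cF$ or a subdivision of a member of $\cS$.

\medskip\noindent
\emph{Completeness.}
Call $U\in\cC$ \emph{saturated} if adding any edge takes it out of $\cC$. Let $u,v$ be distinct non-adjacent vertices of a saturated graph $U$. Then $U+uv$ contains a forbidden subgraph that uses $uv$. If this is a subdivision, declare $u$ and $v$ to be branch vertices of it. In either case, we get an obstacle with which $\Sep(u,v)$ can return. It therefore suffices to find saturated graphs with arbitrarily long induced paths. Note that every member of $\cC$ can be saturated by adding edges.

Suppose first that $\cS\ne\emptyset$ or that $\cF$ has a bipartite member. Then some $K_{t,t}$ is a subgraph of no member of $\cC$. Saturate a long path and apply F2.

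Otherwise $\cF\ne\emptyset$, and each of its members contains a cycle. So $\cC$ contains every connected graph of sufficiently large girth. By F4, it has members of arbitrarily large chromatic number, and saturating them does not lower that number. The cliques in members of $\cC$ have bounded size, since $\cF\neq\emptyset$. By F5, the saturated graphs have arbitrarily long induced paths. \qed
\end{proof}

\section{A Sparse Topology with Long Paths and Computable Cutoffs}\label{sec:sparse}

We now answer Question 3. In this section there is one sending and one receiving direction, and every edge is present in both orientations. So a topology is just a connected graph with at least two vertices and an initial vertex.

A class of graphs has \emph{bounded expansion}~\cite{NO} if for each $r$ there is a $c$ with the following property. Whenever a member of the class contains a subdivision of a graph $F$ with at most $r$ new vertices per edge, $F$ has at most $c\,|V(F)|$ edges. Every class that excludes a minor has bounded expansion.

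\begin{theorem}\label{thm:sparse}
There is a parameterized topology $\pK$ with decidable membership such that:
\begin{enumerate}
\item $\pK$ contains all trees with at least two vertices, its members are triangle-free, and it has bounded expansion;
\item a cutoff for $P$ can be computed from $P$, and so $\SAFE_\pK$ is decidable.
\end{enumerate}
\end{theorem}

\paragraph{Proof Idea.}
The members of $\pK$ come closer to being trees as they grow, but they do so very slowly. If a run on a large member is long, then it passes through two moments that look alike. We cut out the part between them and add a few edges, so that the rest of the run can use other processes in suitable states. These processes are chosen far apart, which keeps the graph sparse. In the end we obtain a faulty run on a small member of $\pK$.

\head{Sparse graphs.}
For a vertex set $A$, let $e(A)$ be the number of edges inside $A$. For an integer $g\ge1$, put
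\[
\delta_g(A)=(g+1)|A|-g\cdot e(A).
\]
A graph is \emph{$g$-sparse} if $\delta_g(A)\ge g+1$ for all $A\ne\emptyset$. Equivalently, $e(A)\le(1+1/g)(|A|-1)$ for all $A\neq\emptyset$. This property passes to subgraphs and becomes stronger as $g$ grows. Trees are $g$-sparse for every $g$, and a triangle is not $3$-sparse.

\begin{lemma}[Shrinking]\label{lem:shrink}
From $g$ and $P$ one can compute numbers $\gamma$ and $N$ such that the following holds. If $P$ is unsafe on some $\gamma$-sparse topology, then it is unsafe on some $g$-sparse topology with at most $N$ vertices.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:sparse}]
Let $g_1=3$. Given $g_i$, apply Lemma~\ref{lem:shrink} with $g=g_i$ to all templates with at most $i$ states and at most $i$ values. Up to renaming there are finitely many. Compute $g_{i+1}>g_i$ above all the resulting numbers $\gamma$. Compute $N_i$ above all the resulting numbers $N$ and above $N_{i-1}$, where $N_0=0$. Let $\pK$ consist of all topologies that, for some $i$, are $g_i$-sparse and have at most $N_i$ vertices.

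To decide membership of $G$, it suffices to try the least $i$ with $N_i\ge|V(G)|$. Clearly $\pK$ contains the trees and is triangle-free. Fix $r\ge1$. All but finitely many members are $2r$-sparse. Suppose such a member contains a subdivision, with $p\le rm$ new vertices, of a graph with $n$ vertices and $m$ edges. Then $m+p\le(1+\frac1{2r})(n+p)$, which gives $m\le3n$. So $\pK$ has bounded expansion.

Let $P$ have at most $i$ states and values, and suppose it is unsafe on $G\in\pK$ with $|V(G)|>N_i$. Then $G$ is $g_{i+1}$-sparse. By Lemma~\ref{lem:shrink}, $P$ is unsafe on a $g_i$-sparse topology with at most $N_i$ vertices, and this topology is in $\pK$. Hence $N_i$ is a cutoff for $P$. \qed
\end{proof}

The rest of the section proves Lemma~\ref{lem:shrink}.

\head{Closed sets.}
A vertex set $W$ of a graph $Y$ is \emph{$g$-closed} if $\delta_g(A)\ge\delta_g(A\cap W)$ for all $A\subseteq V(Y)$. The function $\delta_g$ is submodular, so $\delta_g(A)-\delta_g(A\cap W)\ge\delta_g(A\cup W)-\delta_g(W)$. It therefore suffices to check the sets $A\supseteq W$. We use two basic facts.

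\begin{description}
\item[C1] If $W$ is $g$-closed in the induced subgraph $Y[C]$, and $C$ is $g$-closed in $Y$, then $W$ is $g$-closed in $Y$.
\item[C2] In a $2g$-sparse graph, every set $S$ lies in a $g$-closed set of size at most $2(g+1)|S|$.
\end{description}

Fact C1 is immediate. For C2, take a set $C\supseteq S$ that minimizes $\delta_g$. It is $g$-closed, and $2g$-sparsity gives $|C|/2\le\delta_g(C)\le\delta_g(S)\le(g+1)|S|$.

\begin{lemma}\label{lem:closed}
Let $D=4g+1$, $R\ge0$ and $\beta\ge4g+2(g+1)R$. Let $Y$ be $\beta$-sparse, and let $Z$ be $\beta$-closed in $Y$.
\begin{enumerate}
\item The subgraph induced by the vertices at distance at most $R$ from $Z$ has no path on more than $|Z|+2R+1$ vertices.
\item Let $W_0\supseteq Z$ be a set in which every vertex is joined to $Z$ by a path of length at most $R$ inside $W_0$. Let $W_1$ be a set of vertices at distance at least $D$ from each other and from $W_0$. Then $W=W_0\cup W_1$ is $g$-closed.
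\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a breadth-first forest of depth at most $R$ rooted at $Z$. Suppose the subgraph has an edge that is neither in this forest nor inside $Z$. Together with the forest paths from its ends to $Z$, it adds $p\le2R$ vertices and at least $p+1$ edges to $Z$. This changes $\delta_\beta$ by at most $p-\beta<0$, contrary to closedness. So the subgraph consists of $Y[Z]$ with a tree of depth at most $R$ attached to each vertex, and the bound follows.

(2) Suppose $\delta_g(W\cup J)<\delta_g(W)$ for some $J$ disjoint from $W$. The difference is additive over the components of $Y[J]$, so we may assume that $J$ is connected. Let $n=|J|$, and let $m$ be the number of edges inside $W\cup J$ that have an end in $J$. Put $c=m-n$. Then $(g+1)n<gm$, that is, $n<gc$.

If $J$ has at most one neighbor in $W$, then the $m$ edges lie inside a set of at most $n+1$ vertices. Sparsity gives $c\le n/\beta\le n/g$, a contradiction. So $J$ has at least two neighbors in $W$.

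Let $k$ be the number of neighbors of $J$ in $W_1$. From each of them, a path leads through $J$ to another vertex of $W$. This path has length at least $4g+1$. Its first $2g$ inner vertices lie in $J$, within distance $2g$ of its start. For different starts, these sets of $2g$ vertices are disjoint. Hence $k\le n/(2g)<c/2$.

The set $J$ has at most $m$ neighbors in $W_0$. Join each of them to $Z$ by a shortest path inside $W_0$. These paths have $p\le mR$ vertices outside $Z$. They contain at least $p$ edges not inside $Z$, since each of the $p$ vertices has an edge leading closer to $Z$. Now add to $Z$ these $p$ vertices, the set $J$, and the $k$ neighbors of $J$ in $W_1$. Since $Z$ is $\beta$-closed, $(\beta+1)(n+k+p)\ge\beta(m+p)$. Therefore
\[
\frac{\beta c}{2}<\beta(c-k)\le n+k+p\le2n+(n+c)R<\bigl(2g+(g+1)R\bigr)c\le\frac{\beta c}{2},
\]
a contradiction. \qed
\end{proof}

\head{Patterns.}
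Fix $g$ and a template $P$ with state set $Q$. Put
\[
D=4g+1,\qquad\beta=4g+2(g+1)|Q|D,\qquad\gamma=2\beta.
\]
A \emph{pattern} is a pair $(X,\lambda)$, where $X$ is a $\gamma$-sparse graph and $\lambda$ is a partial map from $V(X)$ to $Q$. The vertices in the domain of $\lambda$ are its \emph{terminals}.

The pattern is \emph{faulty} if there is a set $H$ of edges between terminals, not necessarily edges of $X$, such that
\begin{itemize}
\item the graph $X\cup H$ is $g$-sparse, and
\item a bad state is reachable from $\lambda$ by steps that use only the terminals and the edges of $H$.
\end{itemize}

Write $(X,\lambda)\preceq(Y,\mu)$ if there are a $g$-closed set $W$ of $Y$ and an injective homomorphism $f:Y[W]\to X$ such that every terminal $s$ of $X$ equals $f(t)$ for a terminal $t$ of $Y$ with $\mu(t)=\lambda(s)$. Note the direction of $f$: two adjacent terminals of $X$ may correspond to distant vertices of $Y$.

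\begin{lemma}\label{lem:transfer}
Let $(X,\lambda)$ be a faulty pattern with terminal set $S$, and let $(X,\lambda)\preceq(Y,\mu)$. Then $(Y,\mu|_T)$ is faulty for some set $T$ of $|S|$ terminals of $Y$.
\end{lemma}

\begin{proof}
Let $H$, $W$ and $f$ be as in the definitions. Put $T=f^{-1}(S)$, and let $H'$ be the copy of $H$ on $T$. The run to a bad state carries over to $T$ and $H'$. We check that $Y\cup H'$ is $g$-sparse. Write $\delta'$ for $\delta_g$ computed in $Y\cup H'$, and let $A\ne\emptyset$.

If $A\cap W=\emptyset$, then $\delta'(A)=\delta_g(A)\ge g+1$. Otherwise, since all new edges lie inside $W$ and $W$ is $g$-closed in $Y$,
\[
\delta'(A)-\delta'(A\cap W)=\delta_g(A)-\delta_g(A\cap W)\ge0.
\]
Finally, $\delta'(A\cap W)\ge g+1$, because $f$ is an injective homomorphism from $(Y\cup H')[W]$ to the $g$-sparse graph $X\cup H$. \qed
\end{proof}

\begin{lemma}\label{lem:good}
Every infinite sequence $(X_1,\lambda_1),(X_2,\lambda_2),\dots$ of patterns has indices $i<j$ with $(X_i,\lambda_i)\preceq(X_j,\lambda_j)$.
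\end{lemma}

\begin{proof}
For $q\in Q$ and $0\le k\le|Q|+1$, consider the least number of balls of radius $kD$ that cover the terminals of $X_i$ in state $q$. After passing to a subsequence, each of these finitely many quantities is bounded or tends to infinity as $i$ grows. Let $L_k$ be the set of states for which it is bounded. Then $L_0\subseteq\dots\subseteq L_{|Q|+1}\subseteq Q$, so $L_k=L_{k+1}$ for some $k\le|Q|$. Put $R=kD$. Our choice of $\beta$ satisfies the hypothesis of Lemma~\ref{lem:closed} for this $R$.

Each $X_i$ is $2\beta$-sparse. By C2, it has a $\beta$-closed set $Z_i$ of bounded size such that all terminals with a state in $L_k$ are within distance $R$ of $Z_i$. Pass to a subsequence in which $|Z_i|$ is constant. Let $B_i$ be the subgraph of $X_i$ induced by the vertices within distance $R$ of $Z_i$. Label each of its vertices with its distance from $Z_i$ and, if it is a terminal, with its state.

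By Lemma~\ref{lem:closed}(1) and F3, there is an $i$ such that $B_i$ has a label-preserving induced embedding $\phi$ into $B_j$ for infinitely many $j$. Fix this $i$ and take such a $j$, sufficiently large. The embedding maps $Z_i$ onto $Z_j$. So every vertex of $W_0=\phi(V(B_i))$ is joined to $Z_j$ by a path of length at most $R$ inside $W_0$.

Let $s$ be a terminal of $X_i$ outside $B_i$. Its state is not in $L_k=L_{k+1}$. As $j$ is large, the terminals of $X_j$ with this state cannot be covered by $|Z_j|+|V(X_i)|$ balls of radius $R+D$. Hence we can choose, for each such $s$ in turn, a terminal $t_s$ of $X_j$ with $\lambda_j(t_s)=\lambda_i(s)$, at distance more than $R+D$ from $Z_j$ and from the earlier choices. Let $W_1$ be the set of these terminals.

By Lemma~\ref{lem:closed}(2), $W=W_0\cup W_1$ is $g$-closed in $X_j$. Define $f=\phi^{-1}$ on $W_0$, and $f(t_s)=s$. All edges of $X_j[W]$ lie inside $W_0$, so $f$ is an injective homomorphism. It witnesses $(X_i,\lambda_i)\preceq(X_j,\lambda_j)$. \qed
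\end{proof}

\begin{proof}[of Lemma~\ref{lem:shrink}]
Call a finite sequence $\pi_0,\dots,\pi_k$ of patterns \emph{admissible} if each $\pi_l$ has at most $2(g+1)(2l+1)$ vertices and there are no $j<l$ with $\pi_j\preceq\pi_l$. Taking patterns up to isomorphism, these sequences form a computable, finitely branching tree. By Lemma~\ref{lem:good} it has no infinite branch. By K\"onig's lemma it is finite, so we can compute a bound $K$ on the last index $k$. Put $N=2K+3$.

Let $G$ be a $\gamma$-sparse topology, and let $s_0,\dots,s_\ell$ be a run of $P^G$ that ends with a process $v$ in a bad state. We build an admissible sequence of faulty patterns
\[
\pi_k=(G[C_k],\,s_{t_k}|_{S_k}),\qquad|S_k|\le2k+1.
\]
Here $C_k$ is a $g$-closed superset of $S_k$ in $G$, of size at most $2(g+1)|S_k|$, as given by C2. We start with $t_0=\ell$ and $S_0=\{v\}$. The pattern $\pi_0$ is faulty, with $H=\emptyset$.

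Suppose $\pi_0,\dots,\pi_k$ are defined. Let $t$ be least such that $\pi_j\preceq(G,s_t)$ for some $j\le k$. Such a $t$ exists, since $\pi_k\preceq(G,s_{t_k})$. By Lemma~\ref{lem:transfer}, the pattern $(G,s_t|_T)$ is faulty for some $T$ with $|T|\le2k+1$. If $t=0$, we stop.

Otherwise put $t_{k+1}=t-1$. Let $S_{k+1}$ consist of $T$ and the at most two processes that move in the step from $s_{t-1}$ to $s_t$. The pattern $(G,s_{t-1}|_{S_{k+1}})$ is faulty: add to $H$ the edge used by this step, if there is one. It is an edge of $G$, so $G\cup H$ does not change. Restricting the graph to $C_{k+1}$ preserves faultiness, so $\pi_{k+1}$ is faulty. If $\pi_j\preceq\pi_{k+1}$ held for some $j\le k$, then C1 would give $\pi_j\preceq(G,s_{t-1})$, contrary to the choice of $t$. So the extended sequence is admissible.

The construction thus stops at some $k\le K$. We then have a $g$-sparse graph $(T,H)$ with at most $2K+1$ vertices, on which a bad state is reachable from $s_0|_T$. Add the initial vertex of $G$ if it is missing, and one further vertex. Then join the components using as few new edges as possible. The result is $g$-sparse, because a set $A$ that meets $r$ of the old components spans at most
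\[
(1+1/g)(|A|-r)+r-1\le(1+1/g)(|A|-1)
\]
edges. It is a topology with at most $N$ vertices on which $P$ is unsafe. \qed
\end{proof}

\section{Extensions}

The results carry over to two neighboring models.

\begin{enumerate}
\item \emph{Rendezvous with a leader.} Here the initial vertex starts in a distinguished state, and any two adjacent processes may synchronize on a common action, as in~\cite{GS}. This model includes TPSs, so the undecidability results apply. The proofs of Theorems~\ref{thm:bounded} and~\ref{thm:sparse} use only that a step involves one process or two adjacent ones, and that it does not depend on the other processes. So all our results hold for this model too.

\item \emph{Valueless tokens with directions.} This is the direction-aware model of~\cite{AJKR}. Given $G$, form $G^*$ by replacing each edge $(u,v)$ with four paths $u\to r_m\to v$, one for each value $m$. The first edge has sending direction $m$ and receiving direction $\mathsf{relay}$. The second has sending direction $\mathsf{relay}$ and receiving direction $m$. Turn a plain template into a valueless one by reading values as directions, and by forwarding in direction $\mathsf{relay}$ any token received from direction $\mathsf{relay}$. The new template is safe on $G^*$ iff the old one is safe on $G$. Hence, for $\pG$ as in Theorem~\ref{thm:minor} or~\ref{thm:forbidden}, safety of valueless direction-aware systems on $\{G^*:G\in\pG\}$ is decidable iff $\pG$ has bounded paths.
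\end{enumerate}

\section{Related Work}\label{sec:related}

Bloem et al.~\cite{Book} survey the decidability of parameterized verification. The positive results of~\cite{AJKR} were made effective for definable families of bounded clique-width by Aminof et al.~\cite{AKRSV}, and extended to several tokens by Aminof and Rubin~\cite{AR}. These results restrict what a process can communicate by passing a token, and in return they allow very general topologies.

Bozga et al.~\cite{BISV} study rendezvous networks given by hyperedge-replacement grammars. Since the problem is undecidable already on chains, they give an abstraction and a decidable class of processes. Corollary~\ref{cor:grammar} leaves the processes unrestricted and identifies exactly the grammars, among those generating strongly connected topologies, on which safety of TPSs is decidable. Delpy, Muscholl and Sutre~\cite{DMS} determine the complexity of safety for rendezvous on trees of bounded depth, and on arbitrary trees with a bounded number of phases.

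Bounded paths are a familiar source of decidability. Meyer~\cite{Meyer} uses them for the $\pi$-calculus, Delzanno et al.~\cite{DSZ} for broadcast networks, and K\"onig and St\"uckrath~\cite{KS} for graph transformation systems. Theorem~\ref{thm:bounded} follows their approach. Theorems~\ref{thm:minor} and~\ref{thm:forbidden} give converses for token passing.

The idea of simulating a machine on an induced path, after checking that it has no unwanted edges, is not new. It appears for broadcast networks~\cite{DSZ}, where a broadcast reaches all neighbors and so exposes additional edges. It also appears in the work of Lasota and Pi\'orkowski~\cite{LP} on Petri nets with data, where transitions can test non-adjacency directly. Neither mechanism exists in a TPS, and our separation tests replace them.

\section{Summary}

We asked on which topologies the safety of token-passing systems is decidable when passing the token conveys information. For all strongly connected families that exclude a minor, and for those defined by finitely many forbidden subgraphs, the answer is that the paths must be bounded. For sparse families in general this is false, since there is a decidable family of bounded expansion that contains all trees.

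Three questions remain open here. First, does Theorem~\ref{thm:minor} extend to arbitrary families of bounded degree? Theorem~\ref{thm:forbidden} covers the family of all graphs of a given maximum degree but not its subfamilies, and the rewiring in Section~\ref{sec:sparse} does not preserve degree bounds. Second, what is the criterion for dense families given by vertex-replacement grammars? Cliques show that it must be different. Third, our undecidability results apply to every specification language that expresses safety, but our decidability results concern safety only. We do not settle liveness on families with bounded paths.

\end{document}
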